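\documentclass[fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dto}{\xrightarrow{\mathrm{d}}}
\newcommand{\pto}{\xrightarrow{\mathrm{p}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}

\title{Gaussian fluctuations of P\'olya urns with growing initial compositions, without balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
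\maketitle

\begin{abstract}
We study P\'olya urns with $N$ initial balls after $n$ draws, where $N$ and $n$ both tend to infinity. Dean \cite{Dean} proved functional limit theorems for such urns when the replacement rule is balanced, and left open whether balance is needed. We show that it is not. Our functional limit theorem holds for every replacement rule with finite second moments, irreducible or not, in all three regimes, and the moment condition is optimal. It includes new limits for a Perron--Frobenius eigenvalue which is defective or equal to zero.

We then determine, for supercritical urns, exactly when every linear functional of the urn is asymptotically normal on its own scale. This holds for all $n$ unless the urn has what we call a fragile colour. If it has one, it holds if and only if $\log n=o(N)$.
\end{abstract}

\section{Introduction}

A generalized P\'olya urn with $d$ colours is a Markov chain $(U(k))_{k\ge0}$ on $\mathbb Z_{\ge0}^d$, where $U(k)_i$ counts the balls of colour $i$ after $k$ draws. Its dynamics are given by weights $a=(a_1,\dots,a_d)\in(0,\infty)^d$ and random vectors $\xi_1,\dots,\xi_d\in\mathbb Z^d$, which together form the \emph{replacement structure}. A draw selects colour $i$ with probability $a_iU(k)_i/(a\cdot U(k))$ and adds an independent copy of $\xi_i$ to the urn. The drawn ball may be discarded, but no other ball is removed. An empty urn stays empty. The urn is \emph{balanced} if $a\cdot\xi_i=S$ a.s.\ for all $i$, for some constant $S\ne0$. Much of its behaviour is governed by the matrix $A=(a_j\E[\xi_{ji}])_{i,j=1}^d$ and by its eigenvalue $\lambda_1$ of largest real part.

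Most of the literature keeps $U(0)$ fixed. The colour proportions of the identity urn then have a Dirichlet limit \cite{EP,BM}. For irreducible urns the limit is deterministic \cite{AK}, and the fluctuations are Gaussian or not according to the position of the other eigenvalues of $A$ relative to $\lambda_1/2$ \cite{Janson04}. Unbalanced triangular urns show a wider range of behaviour \cite{Janson06,Janson24}. Recent work includes moment convergence for urns balanced in expectation \cite{Desmarais}, and a central limit theorem for irreducible general branching processes with applications to urns \cite{KKM}.

Here we consider a sequence of urns $(U_n)_{n\ge1}$ with a common replacement structure, where $U_n$ starts with $N=N(n)\to\infty$ balls. Borovkov \cite{Borov} treated the identity urn in this setting. The closest earlier work is that of Dean \cite[Theorem 3.1]{Dean}, who proved Gaussian functional limits for all balanced urns. We keep the names used there for the three regimes: initial ball dominant (IBD, $n=o(N)$), transitional (TR, $n\sim N$) and time step dominant (TSD, $N=o(n)$). That paper assumes fourth moments, and assumes $\lambda_1>0$ in the TSD regime. It leaves the unbalanced case open, gives a heuristic suggesting that Gaussian behaviour could fail there \cite[Section 1.2 and Remark 4.1]{Dean}, and predicts that $2+\varepsilon$ moments should be enough.

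\subsection{Our Contribution}

Theorem \ref{thm:main} is a functional limit theorem for every replacement structure with finite second moments. It contains \cite[Theorem 3.1]{Dean}. The urn is centred on the solution of $u'=Au/(a\cdot u)$, and the results are as follows.

\hd{IBD and TR:} The fluctuations have order $\sqrt n$. The limit is a Brownian motion in the first regime and a Gaussian process in the second.

\hd{TSD with $\lambda_1>0$ semisimple:} The small, critical and large cases of \cite{Dean} persist, with the same normalizations.

\hd{TSD with $\lambda_1>0$ defective:} This cannot occur for a balanced urn. The fluctuations are Gaussian of exact order $nN^{-1/2}\log(n/N)^{-q}$, where $q\in\{0,1,2\}$ is determined by the two largest Jordan blocks of $\lambda_1$.

\hd{TSD with $\lambda_1=0$:} There is a Gaussian limit as long as $n=o(N^{m_1+1})$, where $m_1$ is the size of the largest Jordan block of $\lambda_1$. This range is optimal.

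\medskip
If $\lambda_1<0$, the urn is empty after $O_p(N)$ draws, so there is no TSD regime to describe.

A limit theorem with one normalization for the whole vector says nothing about directions in which the fluctuations are smaller, and for a reducible urn its limit can even vanish. One would like every linear functional whose predicted variance diverges to be asymptotically normal when divided by its own predicted standard deviation. Theorem \ref{thm:dir} gives a necessary and sufficient condition for this when $\lambda_1>0$. The statement can fail, even for balanced urns, but only when $n$ is exponentially large in $N$.

We do not obtain rates of convergence, and we do not identify the non-Gaussian limits beyond the thresholds above.

\subsection{Our Methods}

Like \cite{Janson04,Dean}, we use the continuous-time embedding of Athreya and Karlin \cite{AK} and a martingale central limit theorem. In \cite{Dean}, balance serves to recover the number of draws from the mass of the urn. We instead record the number of draws in an extra coordinate, a device from \cite{Janson04}. Stopping when this coordinate reaches $n$ projects the fluctuations along the drift. On bounded time intervals this projection is classical \cite[Section 11.4]{EK}, so the IBD and TR cases are close to standard theory.

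The main work is on unbounded time intervals. The time of the $n$th draw fluctuates by $N^{-1/2}$, and its square times the size of the urn can be far larger than the fluctuations being studied. We show that the projection removes this error. For Theorem \ref{thm:dir} we need this in every direction at once. We obtain it from an inequality for exponential polynomials, which bounds each error term by the variance of the functional under study.

\hd{Outline of the paper:} Section \ref{sec:prelim} gives the assumptions and notation, Section \ref{sec:results} the results, and Section \ref{sec:heur} some heuristics. Section \ref{sec:tools} collects estimates for the branching process. The two theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Preliminaries}\label{sec:prelim}

We write $C$ and $\varepsilon$ for positive constants which may change from line to line. Bounds involving them hold for all large $n$, and $f\asymp g$ means $g/C\le f\le Cg$. A prime on a matrix or on a constant or random vector denotes the transpose; on a function of time it denotes the derivative. An estimate $O_p(\cdot)$ or $o_p(\cdot)$ is \emph{uniform} over a range if the supremum of the corresponding ratio over that range is tight, or tends to $0$ in probability, respectively. For $t>0$ and a matrix $M$ we put $t^M=\e^{M\log t}$. Convergence in $D(I)$ means Skorohod convergence on compact subintervals of $I$.

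\subsection{Assumptions}

Let $x_n=U_n(0)$ and $N=\sum_i x_{n,i}\to\infty$. Throughout, we assume:
\begin{itemize}
\item[(A1)] $\E\|\xi_i\|^2<\infty$ for all $i$.
\item[(A2)] $\xi_{ii}\ge-1$ and $\xi_{ij}\ge0$ for $j\neq i$, a.s.
\item[(I)] $x_n/N\to\mu$, and all entries of $\e^{As}\mu$ are positive for $s>0$.
\end{itemize}
The positivity in (I) says that every colour can be produced from the colours in the support of $\mu$. When $x_n=N\mu$, as in \cite{Dean}, it is no restriction, since the other colours never appear and can be deleted.

\subsection{The spectrum of $A$}

Put $\alpha=1+\max_ia_i$. By (A2), $A+\alpha I$ is a non-negative matrix with diagonal entries at least $1$. Hence $\e^{As}$ is non-negative for $s\geq0$. By the Perron--Frobenius theorem, $\lambda_1$ is real and all other eigenvalues have smaller real part. Rescaling $a$ does not change the urn, so \emph{whenever $\lambda_1>0$ we normalize $\lambda_1=1$}.

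Let $m_1\ge m_2$ be the sizes of the two largest Jordan blocks of $\lambda_1$, with $m_2=0$ if there is only one. Writing $P^M_\lambda$ for the spectral projection of a matrix $M$ at $\lambda$, set
\[
R=\lim_{s\to\infty}s^{1-m_1}\e^{-\lambda_1s}\e^{As}=\frac{(A-\lambda_1)^{m_1-1}P^A_{\lambda_1}}{(m_1-1)!},\qquad v=R\mu,\qquad c=a\cdot v .
\]
Then $Av=\lambda_1v$. The matrix $R$ is non-negative and non-zero, and $\e^{\lambda_1}v=R\e^A\mu$, so $c>0$ by (I).

When $\lambda_1=1$, define
\[
H=A-c^{-1}va'.
\]
This is the linearized drift used in the stochastic approximation approach to urns; see, for example, \cite{LP}. Let $\beta$ be the largest real part of an eigenvalue of $H$, and let $m$ be the size of the largest Jordan block of $H$ whose eigenvalue has real part $\beta$. We have $Hv=0$, and $H$ agrees with $A$ modulo $v$. So if $m_1=1$, the spectrum of $H$ is that of $A$ with one copy of $1$ replaced by $0$. In particular, $\beta=1$ exactly when $\lambda_1$ is not simple.

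\subsection{The mean path and the counter}

Define
\[
y_n(s)=\e^{As}x_n,\qquad b_n(s)=\int_0^sa\cdot y_n(r)\dd r,\qquad s_n=b_n^{-1},\qquad u_n(k)=y_n(s_n(k)),
\]
for real $0\le k<b_n(\infty)$. Then $u_n'=\gamma(u_n)$, where $\gamma(y)=Ay/(a\cdot y)$ is the mean increment of a draw from composition $y$. The function $\gamma$ is bounded on non-zero, non-negative vectors. Our object of study is
\[
D_n(k)=U_n(\lfloor k\rfloor)-u_n(k).
\]
We have $b_n'(s)\asymp N(1+s)^{m_1-1}\e^{\lambda_1s}$ for $s\ge0$. Moreover, as $n,s\to\infty$,
\begin{equation}\label{eq:asym}
y_n(s)=Ns^{m_1-1}\e^{\lambda_1s}(v+o(1)),\qquad
b_n(s)\sim\begin{cases}cNs^{m_1-1}\e^s,&\lambda_1=1,\\ cNs^{m_1}/m_1,&\lambda_1=0.\end{cases}
\end{equation}

We add a coordinate that counts draws. Write $z\in\R^{d+1}$ as $z=(z^X,z^B)$ with $z^X\in\R^d$, and set
\[
\hat\xi_i=(\xi_i,1),\qquad \hat A=\begin{pmatrix}A&0\\a'&0\end{pmatrix},\qquad \hat y_n(s)=(y_n(s),b_n(s))=\e^{\hat As}(x_n,0).
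\]
For $\lambda\ne0$, the matrices $\hat A$ and $A$ have the same Jordan structure at $\lambda$. For non-zero $y\ge0$ define
\[
Q(y)=\sum_ia_iy_i\E[\hat\xi_i\hat\xi_i'],\qquad \Pi(y)z=z^X-z^B\gamma(y),\qquad \Gamma(y)=\frac{\Pi(y)Q(y)\Pi(y)'}{a\cdot y}.
\]
Thus $\Gamma(y)$ is the covariance matrix of the increment of one draw from composition $y$. Note that $\Pi(y_n(s))\hat y_n'(s)=0$.

Let $W$ be the continuous Gaussian martingale in $\R^{d+1}$ with $\Var W(s)=\int_0^sQ(\e^{Ar}\mu)\dd r$. When $\lambda_1=1$, let $\hat P_\ell$ be the spectral projection of $\hat A$ on the eigenvalues with real part greater than $1/2$, let $\hat P_1=P_1^{\hat A}$, and put
\[
V=\int_0^\infty\e^{-\hat Ar}\hat P_\ell\dd W(r).
\]

\section{Main Results}\label{sec:results}

\subsection{The functional limit theorem}

\begin{theorem}\label{thm:main}
Assume (A1), (A2) and (I), and let $n\to\infty$.

\hd{(IBD)} If $n=o(N)$, then $n^{-1/2}D_n(nt)$ converges in distribution in $D[0,\infty)$ to a Brownian motion with covariance matrix $\Gamma(\mu)$.

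\hd{(TR)} Let $n/N\to1$. Let $\theta:[0,T_*)\to[0,\infty)$ be the inverse of $s\mapsto\int_0^sa\cdot\e^{Ar}\mu\dd r$, where $T_*=\int_0^\infty a\cdot\e^{Ar}\mu\dd r\le\infty$. Then
\[
N^{-1/2}D_n(nt)\dto\Pi(\e^{A\theta(t)}\mu)\int_0^{\theta(t)}\e^{\hat A(\theta(t)-r)}\dd W(r)\quad\text{in }D[0,T_*).
\]

\hd{(TSD)} Let $N=o(n)$ and $\lambda_1=1$, and let $k_n$ be any sequence with $k_n/N\to\infty$. With probability tending to $1$ the urn never becomes empty, and $\sup_{k\ge k_n}\|U_n(k)/k-v/c\|\pto0$. Exactly one of the following four cases applies.

\hd{TSD Small Urns ($m_1=1$, $\beta<1/2$):} If $W_s$ is a Brownian motion with covariance matrix $\Gamma(v)$, then
\[
n^{-1/2}D_n(nt)\dto\int_0^t(t/r)^H\dd W_s(r)\quad\text{in }D(0,\infty).
\]

\hd{TSD Critical Urns ($m_1=1$, $\beta=1/2$):} Let $\Lambda_c$ be the set of eigenvalues of $H$ with real part $1/2$. With $k=N(n/N)^t$, uniformly for $t$ in compact subsets of $(0,\infty)$,
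\[
\frac{D_n(k)}{k^{1/2}\log(n/N)^{m-1/2}}=\sum_{\lambda\in\Lambda_c}\Big(\frac{k}{cN}\Big)^{\lambda-1/2}Y_{n,\lambda}(t)+o_p(1),
\]
where, jointly in $D(0,\infty)$,
\[
Y_{n,\lambda}(t)\dto(H-\lambda)^{m-1}P^H_\lambda\int_0^t\frac{(t-r)^{m-1}}{(m-1)!}\dd W_\lambda(r).
\]
The $W_\lambda$ are jointly Gaussian complex Brownian motions with $W_{\bar\lambda}=\overline{W_\lambda}$ and $\E[W_\lambda(t)W_{\tilde\lambda}(t)^*]=t\Gamma(v)\one_{\{\lambda=\tilde\lambda\}}$.

\hd{TSD Large Urns ($m_1=1$, $\beta>1/2$):} Uniformly in $k\ge k_n$,
\[
N^{-1/2}D_n(k)=\Big(\frac{k}{cN}\Big)^HG_n+o_p\big((k/N)^\beta\log(k/N)^{m-1}\big),
\]
where $G_n\dto\Pi(v)V-c^{-1}(\hat P_1V)^BH\mu$.

\hd{TSD Defective Urns ($m_1\ge2$):} Let $q=\min(m_1-m_2,2)$. Uniformly in $k\ge k_n$,
\[
N^{1/2}k^{-1}\log(k/N)^qD_n(k)=G_n+o_p(1),
\]
where $G_n\dto c^{-1}\Phi V$, with $\Phi$ the matrix of Lemma \ref{lem:Phi}. This centred Gaussian vector is not identically zero.

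\hd{(TSD$_0$) Null Urns:} Let $\lambda_1=0$, $N=o(n)$ and $n=o(N^{m_1+1})$. Put $\omega=(m_1n/(cN))^{1/m_1}$. The limit $\Sigma_0=\lim_{s\to\infty}\sum_ia_i(\e^{As}\mu)_iR\,\E[\xi_i\xi_i']R'$ exists. Let $W_0$ be a Brownian motion with covariance matrix $\Sigma_0$, and let $\zeta(t)=\int_0^t(t-r)^{m_1-1}\dd W_0(r)$. Then
\[
\frac{D_n(nt^{m_1})}{N^{1/2}\omega^{m_1-1/2}}\dto\zeta(t)-\frac{(m_1-1)v}{ct}\int_0^ta\cdot\zeta(r)\dd r\quad\text{in }D(0,\infty).
\]
\end{theorem}

\begin{remark}[The balanced case]
For a balanced urn, $a\cdot\e^{As}z=\e^{Ss}a\cdot z$ for all $z$. Hence $\lambda_1=S$, $m_1=1$ and $s_n(k)=S^{-1}\log(1+Sk/(a\cdot x_n))$, so $u_n$ is the centring used in \cite{Dean}. Taking $k=N(n/N)^t$ in the Critical and Large cases gives the corresponding statements of \cite[Theorem 3.1]{Dean}. The case of non-simple $S$ is $\beta=m=1$. Our statements also cover complex eigenvalues, which are discussed informally there.
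\end{remark}

\begin{remark}[Optimality]
Assumption (A1) cannot be weakened. If $d=1$ and $\xi_1\ge0$, the urn is a random walk, and a Gaussian limit at scale $\sqrt n$, under any centring, requires a finite variance \cite{GK}. For balanced urns, (A2) makes the $\xi_i$ bounded, so the moment condition matters only once balance is dropped.

The range in (TSD$_0$) cannot be extended either. If $n\ge\varepsilon N^{m_1+1}$, then $\|u_n(n)\|\le CN\omega^{m_1-1}\le CN^{1/2}\omega^{m_1-1/2}$. As $U_n\ge0$, the normalized coordinates of $D_n(n)$ are then bounded below, which excludes any non-zero centred Gaussian limit.

Finally, if $\lambda_1<0$, the expected total number of draws is $b_n(\infty)=O(N)$.
\end{remark}

\begin{example}[A defective urn]
Take $a=(1,1)$, $\xi_1=(1,1)$, $\xi_2=(0,1)$ and $x_n=(N,0)$. Then $m_1=2$, $m_2=0$ and $c=1$. Also $u_n(n)_1=N\e^s$, where $Ns\e^s=n$. The proof of Lemma \ref{lem:Phi} gives $\Phi V=(V_1-V_2,0)$, and $\Var(V_1-V_2)=\int_0^\infty(r^2+r)\e^{-r}\dd r=3$. So, whenever $N\to\infty$ and $N=o(n)$,
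\[
N^{1/2}n^{-1}\log(n/N)^2\big(U_n(n)_1-N\e^s\big)\dto\mathcal N(0,3).
\]
For fixed $N$ the scale $n/\log^2n$ is known for this urn \cite{Janson06,Pemantle}.
\end{example}

\subsection{A central limit theorem in every direction}

With $t=s_n(n)$, the predicted covariance matrix of $D_n(n)$ is
\[
\Sigma_n=\Pi(y_n(t))\left(\int_0^t\e^{\hat A(t-r)}Q(y_n(r))\e^{\hat A'(t-r)}\dd r\right)\Pi(y_n(t))'.
\]
To describe the only obstruction to normality, set
\[
\bar y_i(s)=(\e^{As}\one)_i,\qquad \bar\sigma_i^2(s)=\sum_l\int_0^sa_l\bar y_l(r)\,\E\big[(\e^{A(s-r)}\xi_l)_i^2\big]\dd r .
\]
These are the mean and variance of the number of type $i$ particles in the embedded branching process, started from one particle of each type. The growth rate $\rho_i=\lim_{s\to\infty}s^{-1}\log\bar y_i(s)$ exists by Lemma \ref{lem:exp}. It is the Perron--Frobenius eigenvalue of the restriction of $A$ to the colours from which $i$ can be produced, including $i$ itself.

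\begin{definition}
Colour $i$ is \emph{fragile} if $\rho_i=0$ and $\bar\sigma_i(s)/\bar y_i(s)$ is unbounded on $[1,\infty)$.
\end{definition}

There is no fragile colour if $A$ is invertible, or if $A$ is irreducible and $\lambda_1>0$.

\begin{theorem}\label{thm:dir}
Assume (A1), (A2) and (I). Suppose that $\lambda_1>0$ or that $\limsup n/N<T_*$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every bounded sequence $f_n\in\R^d$, and along every subsequence on which $f_n'\Sigma_nf_n\to\infty$,
\[
\frac{f_n\cdot(U_n(n)-u_n(n))}{(f_n'\Sigma_nf_n)^{1/2}}\dto\mathcal N(0,1).
\]
\item[(ii)] No colour is fragile, or $\log n=o(N)$.
\end{enumerate}
\end{theorem}

Some condition such as $f_n'\Sigma_nf_n\to\infty$ is needed, because the urn is integer valued. If (ii) holds and the smallest eigenvalue of $\Sigma_n$ diverges, the Cram\'er--Wold device gives $\Sigma_n^{-1/2}D_n(n)\dto\mathcal N(0,I)$, with no distinction between regimes or spectral cases.

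\begin{example}[A fragile colour]
Let $a=(1,1)$ and $\xi_1=(1,0)$, and let $\xi_2$ be $(0,1)$ or $(2,-1)$ with equal probability. Let $\mu_2>0$ and $N=o(n)$. This urn is balanced and small. Since $\Gamma(v)=0$, its limit at scale $\sqrt n$ is zero. We have $\bar y_2(s)=1$ and $\bar\sigma_2^2(s)=s$, so colour $2$ is fragile. Theorem \ref{thm:dir} and its proof show that
\[
\frac{U_n(n)_2-x_{n,2}}{(x_{n,2}\log(1+n/N))^{1/2}}\dto\mathcal N(0,1)
\]
if and only if $\log n=o(N)$.
\end{example}

\section{Heuristic interpretation of the main results}\label{sec:heur}

Nothing in this section is used in the proofs. In continuous time the $N$ initial balls found independent families. Both the composition and the number of draws are sums over these families, whether or not the urn is balanced. The pair is therefore approximately Gaussian around $\hat y_n$. Stopping at the $n$th draw moves it along the tangent to $\hat y_n$ until the counter is correct, and this is the map $\Pi$.

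For a single Jordan block of size at least $2$, the colour proportions approach their limit like $1/s$. The early draws act like a shift of order $N^{-1/2}$ in $s$, which changes the proportions by $N^{-1/2}s^{-2}$. As $s\approx\log(n/N)$, this explains $q=2$. A second block of size $m_2$ contributes $N^{-1/2}s^{m_2-m_1}$.

A fragile colour behaves like a critical branching process started from about $N$ particles. It stays concentrated until times of order $N$, that is, for exponentially many draws.

\section{Preliminaries for the proofs}\label{sec:tools}

From now on we usually drop the subscript $n$ from $x,y,\hat y,b,s(\cdot),u$ and $D$.

\subsection{The embedding}

Let $X$ start from $x$ and jump by an independent copy of $\xi_i$ at rate $a_iX_i$. Let $B(s)$ count these events up to time $s$, let $\tau_k$ be the time of the $k$th, and put $\hat X=(X,B)$. We may take $U_n(k)=X(\tau_k)$ whenever $\tau_k<\infty$ \cite{AK}. Under (A1), the process
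\[
L(s)=\hat X(s)-\hat X(0)-\int_0^s\hat A\hat X(r)\dd r
\]
is a square-integrable martingale with predictable covariation $\int_0^sQ(X(r))\dd r$, and $\E\hat X(s)=\hat y(s)$; see \cite[Section 9]{Janson04}. Therefore
\begin{equation}\label{eq:Z}
Z(s):=\hat X(s)-\hat y(s)=\int_0^s\e^{\hat A(s-r)}\dd L(r),\qquad \Var\int\Psi\dd L=\int\Psi(r)Q(y(r))\Psi(r)'\dd r
\end{equation}
for deterministic matrix functions $\Psi$. Note that $\|Q(y(r))\|\le Cb'(r)$.

For integer $k$ we have $\hat X(\tau_k)-\hat y(s(k))=(D(k),0)$. Hence, for any $\gamma_*\in\R^d$, the map $\Pi_*z=z^X-z^B\gamma_*$ satisfies
\begin{equation}\label{eq:id}
D(k)=\Pi_*Z(\tau_k)+\Pi_*\big(\hat y(\tau_k)-\hat y(s(k))\big)=\Pi_*Z(\tau_k)+\int_{s(k)}^{\tau_k}\big(\gamma(y(r))-\gamma_*\big)\dd b(r).
\end{equation}
Since $k-b(\tau_k)=Z^B(\tau_k)$, the last term has norm at most
\begin{equation}\label{eq:rem}
|Z^B(\tau_k)|\,\sup\{\|\gamma(y(r))-\gamma_*\|:r\text{ between }s(k)\text{ and }\tau_k\}.
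\end{equation}
We also record that
\begin{equation}\label{eq:gammaprime}
\frac{\mathrm d}{\mathrm dr}\gamma(y(r))=\frac{\Pi(y(r))\hat y''(r)}{b'(r)},
\end{equation}
which is bounded.

\subsection{Exponential polynomials and variances}

\begin{lemma}\label{lem:exp}
Let $\mathcal E$ be the space of real solutions of a fixed homogeneous linear differential equation with constant coefficients.
\begin{enumerate}
\item[(a)] Let $l\ge0$, let $J$ be an interval with $0<|J|\le1$, and let $\varphi\in\mathcal E$. For all $r$ within distance $10|J|$ of $J$,
\[
|J|^l|\varphi^{(l)}(r)|\le C|J|^{-1}\int_J|\varphi|,
\]
where $C$ depends only on $\mathcal E$ and $l$.
\item[(b)] Let $0\ne\varphi\in\mathcal E$, and suppose $\e^{\alpha s}\varphi(s)$ is non-negative and non-decreasing on $[0,\infty)$. Then $|\varphi'(s)|\le C\varphi(s)/(s\wedge1)$ for $s>0$, with $C$ depending only on $\mathcal E$ and $\alpha$. Moreover, $\varphi(s)\asymp s^j\e^{\rho s}$ on $[1,\infty)$ for some integer $j\geq0$ and some real $\rho$.
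\end{enumerate}
\end{lemma}

\begin{proof}
(a) Rescale $J$ to $[0,1]$. The rescaled function solves a monic equation of the same order, whose coefficients lie in a compact set. Normalize its initial data to be a unit vector. The integral of its absolute value over $[0,1]$ is a positive continuous function of the coefficients and the data, so it is bounded below. Its $l$th derivative is bounded above on $[-10,11]$.

(b) The first claim is (a) with $J=[s-s\wedge1,s]$, because $\varphi\le\e^\alpha\varphi(s)$ on $J$. Next, $\varphi(s)=s^j\e^{\rho s}(F(s)+o(1))$ for some non-zero trigonometric polynomial $F$, which gives the upper bound. The translates of $F$ lie in a compact set of non-zero trigonometric polynomials, so $\int_{s-1}^s|F|$ is bounded below. Since $\varphi(s)\ge\e^{-\alpha}\int_{s-1}^s\varphi$, and $\varphi>0$ on $(0,\infty)$ by analyticity, the lower bound follows.
\end{proof}

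Part (b) applies to $y_i$ and $\bar y_i$, since $A+\alpha I$ is non-negative. It also applies to $\bar\sigma_i^2$, unless this vanishes, because $\bar\sigma_i^2$ is a sum of convolutions of the $\bar y_l$ with non-negative exponential polynomials. By (I), for each $\delta>0$,
\begin{equation}\label{eq:ybar}
y_i(s)\le N\bar y_i(s)\quad(s\ge0),\qquad y_i(s)\ge N\bar y_i(s)/C_\delta\quad(s\ge\delta).
\end{equation}

\begin{lemma}\label{lem:var}
Let $\chi_i(s)=1+s$ if $i$ is fragile, and $\chi_i(s)=1$ otherwise. Then
\begin{equation}\label{eq:L1}
\E|X_i(s)-y_i(s)|\le(\Var X_i(s))^{1/2}\le Cy_i(s)^{1/2}+Cy_i(s)(\chi_i(s)/N)^{1/2}.
\end{equation}
If $i$ is fragile, then $\Var X_i(s)\ge s\,y_i(s)^2/(CN)$ for $s\ge2$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $(\e^{Ar}\xi_l)_i^2\le\bar y_i(r)\sum_j(\e^{Ar})_{ij}\xi_{lj}^2$. Also $a_l\E[\xi_{lj}^2]\le C(A+\alpha I)_{jl}$, since for $j\ne l$ the equality $A_{jl}=0$ forces $\xi_{lj}=0$ a.s. Thus \eqref{eq:Z} and Lemma \ref{lem:exp}(b) give
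\begin{align}
\Var X_i(s)&\le C\int_0^s\bar y_i(s-r)\big(\e^{A(s-r)}(A+\alpha I)y(r)\big)_i\dd r\nonumber\\
&=C\big(y_i'(s)+\alpha y_i(s)\big)\int_0^s\bar y_i\le\frac{Cy_i(s)}{s\wedge1}\int_0^s\bar y_i.\label{eq:var}
\end{align}
The factor $(s\wedge1)^{-1}\int_0^s\bar y_i$ is bounded if $s\le1$ or $\rho_i<0$. For $s\ge1$ it is at most $C\bar y_i(s)$ if $\rho_i>0$, and at most $Cs\bar y_i(s)$ if $\rho_i=0$. If $\rho_i=0$ and $i$ is not fragile, we use instead $\Var X_i(s)\le N\bar\sigma_i^2(s)\le CN\bar y_i(s)^2$. With \eqref{eq:ybar}, this proves \eqref{eq:L1}.

Let $i$ be fragile. By Lemma \ref{lem:exp}(b), $\bar\sigma_i^2/\bar y_i^2\asymp s^j\e^{\rho s}$ with $j\in\mathbb Z$. This ratio is unbounded, and it is $O(s)$ by \eqref{eq:var} applied with initial state $\one$. So it is $\asymp s$. Finally, \eqref{eq:ybar} gives $y_l(r+\frac12)\ge N\bar y_l(r)/C$ for $r\ge0$, and hence $\Var X_i(s)\ge N\bar\sigma_i^2(s-\frac12)/C$.
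\end{proof}

A fragile colour has polynomially growing mean. So, if $\lambda_1>0$ or if $s$ stays bounded, \eqref{eq:L1} implies
\begin{equation}\label{eq:L1b}
\E\|X(s)-y(s)\|\le CN^{-1/2}b'(s).
\end{equation}

\subsection{Martingale limits}

We use the following form of \cite[Theorem 7.1.4]{EK}. Let $M_n$ be square-integrable martingales on $[0,T]$, started from $0$, with continuous predictable covariations. Suppose these converge in probability, at each time $t$, to $K(t)$, where $K$ is continuous and deterministic. Suppose also that $\E\sup_t\|\Delta M_n(t)\|^2\to0$. Then $M_n$ converges in distribution to the continuous Gaussian martingale with variance $K$.

\begin{lemma}\label{lem:clt}
Let $\Psi_n$ be deterministic continuous matrix functions, and let $\theta_n:[0,T]\to[0,\infty)$ be deterministic, continuous and non-decreasing, with $\theta_n(0)=0$. Put
\[
M_n(t)=\int_0^{\theta_n(t)}\Psi_n\dd L,\qquad w_{n,i}(r)=\E\|\Psi_n(r)\hat\xi_i\|^2 .
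\]
Suppose that, for all $i$ and $\varepsilon>0$, with integrals over $[0,\theta_n(T)]$,
\begin{equation}\label{eq:cond}
\int w_{n,i}\,\E|X_i-y_i|\dd r\to0,\qquad\int w_{n,i}\,y_i\,\one_{\{w_{n,i}>\varepsilon\}}\dd r\to0.
\end{equation}
If $\Var M_n(t)\to K(t)$ for all $t$, with $K$ continuous, then $M_n$ converges in distribution to the continuous Gaussian martingale with variance $K$. If only $\Var M_n(T)\to K$, then $M_n(T)\dto\mathcal N(0,K)$.

When $\lambda_1>0$ or $\theta_n(T)$ is bounded, \eqref{eq:cond} follows from
\begin{equation}\label{eq:S}
\sup_{r\le\theta_n(T)}\|\Psi_n(r)\|\to0,\qquad\int_0^{\theta_n(T)}\|\Psi_n\|^2\dd b=O(1).
\end{equation}
\end{lemma}

\begin{proof}
By the first condition in \eqref{eq:cond}, the predictable covariation of $M_n$ differs from its mean $\Var M_n(t)$ by $o(1)$ in $L^1$.

Let $Q_i=\E[\hat\xi_i\hat\xi_i']$. Almost surely $\hat\xi_i$ lies in the range of $Q_i$, so $\hat\xi_i=Q_i^{1/2}\eta_i$ with $\E\|\eta_i\|^2<\infty$. Then $\|\Psi_n\hat\xi_i\|^2\le w_{n,i}\|\eta_i\|^2$. For $\delta>0$ it follows that
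\[
\E\sum_t\|\Delta M_n(t)\|^2\one_{\{\|\Delta M_n(t)\|>\delta\}}\le\sum_i\int a_iy_iw_{n,i}\,\E\big[\|\eta_i\|^2;\,w_{n,i}\|\eta_i\|^2>\delta^2\big]\dd r .
\]
The region $w_{n,i}>\varepsilon$ contributes $o(1)$. The rest contributes at most $\mathrm{tr}\,\Var M_n(T)\cdot\max_i\E[\|\eta_i\|^2;\|\eta_i\|^2>\delta^2/\varepsilon]$, which is small with $\varepsilon$. So $\E\sup_t\|\Delta M_n(t)\|^2\to0$, and the first claim follows.

For the second claim, reduce to one dimension by the Cram\'er--Wold device and reparametrize time so that the variance grows linearly. The last claim follows from \eqref{eq:L1b}.
\end{proof}

We shall also use the random time change theorem \cite[Section 14]{Bill}. If $M_n\dto M$ with $M$ continuous, and non-decreasing random maps $\phi_n$ converge locally uniformly in probability to a continuous deterministic $\phi$, then $M_n\circ\phi_n\dto M\circ\phi$.

\begin{lemma}\label{lem:stable}
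Let $P$ be a spectral projection of a matrix $F$ on eigenvalues with negative real part. Let $\omega\to\infty$, and let $\Lambda_n$ be finite-variation processes started from $0$ such that $\Lambda_n(\omega\,\cdot)$ converges in distribution in $D[0,T]$ to a continuous process. Then
\[
\sup_{s\le\omega T}\Big\|\int_0^s\e^{F(s-r)}P\dd\Lambda_n(r)\Big\|\pto0.
\]
\end{lemma}

\begin{proof}
Integrating by parts, the integral equals
\[
\e^{Fs}P\Lambda_n(s)+\int_0^sF\e^{F(s-r)}P\big(\Lambda_n(r)-\Lambda_n(s)\big)\dd r.
\]
For any $K>0$, this is at most $C\e^{-\varepsilon K}\sup\|\Lambda_n\|$ plus $C$ times the largest oscillation of $\Lambda_n$ over an interval of length $K$. Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{The times of the draws}

\begin{lemma}\label{lem:short}
Let $h=h_n$ be bounded, with $Nh\to\infty$. Then $\sup_{s\le2h}\|Z(s)\|=O_p(\sqrt{Nh})$ and $\sup_{k\le b(h)}|\tau_k-s(k)|=O_p(\sqrt{h/N})$.
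\end{lemma}

\begin{proof}
The first bound is Doob's inequality for $\e^{-\hat As}Z(s)$. As $b'\asymp N$ on $[0,2h]$, it implies $B(2h)>b(h)$ with probability tending to $1$. The second bound then follows from $b(s(k))-b(\tau_k)=Z^B(\tau_k)$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $\lambda_1=1$ and $V_n=N^{-1/2}\int_0^\infty\e^{-\hat Ar}\hat P_\ell\dd L(r)$.
\begin{enumerate}
\item[(a)] $V_n\dto V$, and $V$ is non-degenerate on the range of $\hat P_\ell$.
\item[(b)] For each $\varepsilon>0$, uniformly in $s\ge0$, $Z(s)=\sqrt N\e^{\hat As}V_n+O_p(\sqrt N\e^{(1/2+\varepsilon)s})$.
\item[(c)] With probability tending to $1$ all $\tau_k$ are finite, and $\sup_{k\ge0}|\tau_k-s(k)|=O_p(N^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\|\e^{-\hat Ar}\hat P_\ell\|^2b'(r)/N$ is at most $C\e^{-\varepsilon r}$. So the integral defining $V_n$ converges in $L^2$, its part beyond time $n$ is negligible, and Lemma \ref{lem:clt} applies through \eqref{eq:S}.

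Suppose $\phi\cdot V=0$ a.s. By (I), $\phi\cdot\e^{-\hat Ar}\hat P_\ell\hat\xi_i=0$ a.s.\ for all $i$ and $r>0$. Let $r\to0$ and take expectations. The columns of $\hat A$ are the vectors $a_i\E\hat\xi_i$ and $0$, so $\phi'\hat P_\ell\hat A=0$. As $\hat A$ is invertible on the range of $\hat P_\ell$, we get $\phi'\hat P_\ell=0$.

(b) For an integer $j\geq0$ and $s\in[j,j+1]$,
\[
Z(s)-\sqrt N\e^{\hat As}V_n=\e^{\hat A(s-j)}\Big(\int_0^s\e^{\hat A(j-r)}(I-\hat P_\ell)\dd L(r)-\int_s^\infty\e^{\hat A(j-r)}\hat P_\ell\dd L(r)\Big).
\]
By Doob's inequality and \eqref{eq:Z}, the supremum of its norm over $[j,j+1]$ has second moment at most $CN(1+j)^C\e^j$. Multiply by $\e^{-(1+2\varepsilon)j}$ and sum over $j$.

(c) Since $\|\e^{\hat As}\|\le Cb'(s)/N$, parts (a) and (b) give
\begin{equation}\label{eq:delta}
\delta_n:=\sup_{s\ge0}\|Z(s)\|/b'(s)=O_p(N^{-1/2}).
\end{equation}
We have $b'\le Cb$ on $[1,\infty)$. So $B(s)\to\infty$ when $\delta_n$ is small, and then all $\tau_k$ are finite. Since $|b''|\le Cb'$,
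\[
b'(\tau_k)\big(|\tau_k-s(k)|\wedge1\big)\le C|b(\tau_k)-k|\le C\delta_nb'(\tau_k).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

The function $u$ is uniformly Lipschitz and all normalizations diverge, so we may round $k$ to an integer.

\subsection{The IBD and TR regimes}

Fix $T$, with $T<T_*$ in the TR regime. Use \eqref{eq:id} with $\gamma_*=\gamma(u(k))$. By \eqref{eq:rem}, \eqref{eq:gammaprime} and Lemma \ref{lem:short}, uniformly in $k\le nT$,
\[
D(k)=\Pi(u(k))Z(\tau_k)+o_p(\sqrt n),\qquad b(\tau_k)=k+o_p(n).
\]
Apply Lemma \ref{lem:clt} with $\Psi_n(r)=n^{-1/2}\e^{-\hat Ar}$ and $\theta_n(t)=s(nt)$. Condition \eqref{eq:S} holds, and $n^{-1/2}Z(\tau_k)=\e^{\hat A\tau_k}M_n(b(\tau_k)/n)$.

In the IBD regime, $\theta_n\to0$ and $\Var M_n(t)\to tQ(\mu)/(a\cdot\mu)$. In the TR regime, $\theta_n\to\theta$ locally uniformly and $M_n(t)\dto\int_0^{\theta(t)}\e^{-\hat Ar}\dd W(r)$. Both statements follow by the random time change theorem.

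\subsection{The TSD regime with $m_1=1$}

For any $m_1$, survival and the law of large numbers follow from $U_n(k)=y(\tau_k)+Z^X(\tau_k)$, Lemma \ref{lem:long}(c), \eqref{eq:delta} and \eqref{eq:asym}.

Now let $m_1=1$, and write $\Pi_v=\Pi(v)$. Since $\gamma(v)=v/c$ and $Hv=0$, we have $\Pi_v\hat A=H\Pi_v$. Hence \eqref{eq:id} and \eqref{eq:Z} give the exact formulas
\begin{equation}\label{eq:H}
D(k)=\Pi_vZ(\tau_k)+\big(\e^{H\tau_k}-\e^{Hs(k)}\big)x,\qquad\Pi_vZ(s)=\int_0^s\e^{H(s-r)}\Pi_v\dd L(r).
\end{equation}
By \eqref{eq:asym} and Lemma \ref{lem:long}(c), uniformly in $k\ge k_n$,
\begin{equation}\label{eq:tau}
\tau_k=\log\frac k{cN}+o_p(1),\qquad\big(\e^{H\tau_k}-\e^{Hs(k)}\big)x=O_p\big(\sqrt N(k/N)^\beta\log(k/N)^{m-1}\big).
\end{equation}
Also $\Pi_vQ(y(r))\Pi_v'=(\Gamma(v)+o(1))b'(r)$ as $n,r\to\infty$.

\hd{Small urns.} Fix $\beta<\tilde\beta<1/2$ and put $\omega=s(n)$. Take $\Psi_n(r)=n^{-1/2}\e^{H(\omega-r)}\Pi_v$ and $\theta_n(t)=s(nt)$ in Lemma \ref{lem:clt}. Substitute $b(r)=nz$, with $z\le T$. Then $\e^{\omega-r}\le C\min(1/z,n/N)$, and $\e^{\omega-r}\to1/z$ for fixed $z>0$. Thus
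\[
\|\Psi_n(r)\|^2\le Cn^{-1}\min(1/z,n/N)^{2\tilde\beta},
\]
which gives \eqref{eq:S}. By dominated convergence, $\Var M_n(t)\to\int_0^tz^{-H}\Gamma(v)z^{-H'}\dd z$. So $M_n(t)\dto\int_0^tz^{-H}\dd W_s(z)$.

For $k=\lfloor nt\rfloor$ we have $n^{-1/2}\Pi_vZ(\tau_k)=\e^{H(\tau_k-\omega)}M_n(b(\tau_k)/n)$. Here $\tau_k-\omega\pto\log t$ and $b(\tau_k)/n\pto t$, locally uniformly in $t>0$. The second term of $D(k)$ in \eqref{eq:H} is $o_p(\sqrt n)$ by \eqref{eq:tau}. This proves the claim.

\hd{Critical urns.} Put $\omega=\log(n/N)$. For $\lambda\in\Lambda_c\cup\{1/2\}$ define
\[
M_{n,\lambda}(t)=(cN\omega)^{-1/2}\int_0^{\omega t}\e^{-\lambda r}\Pi_v\dd L(r).
\]
Condition \eqref{eq:S} holds for the vector of all real and imaginary parts. Moreover,
\[
\E[M_{n,\lambda}(t)M_{n,\tilde\lambda}(t)^*]=\frac1\omega\int_0^{\omega t}\e^{(1-\lambda-\overline{\tilde\lambda})r}\dd r\;\Gamma(v)+o(1)\to t\Gamma(v)\one_{\{\lambda=\tilde\lambda\}},
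\]
because the exponent is purely imaginary and vanishes only for $\lambda=\tilde\lambda$. So $M_{n,\lambda}\dto W_\lambda$ jointly. For $\lambda\in\Lambda_c$, \eqref{eq:H} gives
\[
P^H_\lambda\Pi_vZ(\omega t)=(cN\omega)^{1/2}\e^{\lambda\omega t}\sum_{j=0}^{m-1}\omega^j(H-\lambda)^jP_\lambda^H\int_0^t\frac{(t-r)^j}{j!}\dd M_{n,\lambda}(r).
\]
After integration by parts, these integrals are continuous functionals of $M_{n,\lambda}$. The term $j=m-1$ dominates, and we define $Y_{n,\lambda}(t)$ to be the coefficient of $\omega^{m-1}$ in the sum.

Let $P=I-\sum_{\lambda\in\Lambda_c}P^H_\lambda$. Lemma \ref{lem:stable}, with $F=H-\frac12I$ and $\Lambda_n(r)=M_{n,1/2}(r/\omega)$, shows that $\e^{-s/2}P\Pi_vZ(s)=o_p(\sqrt{N\omega})$ uniformly in $s\le\omega T$.

Now evaluate at $\tau_k$, where $k=N(n/N)^t$. By \eqref{eq:tau}, $\tau_k/\omega\pto t$ and $\sqrt{cN}\e^{\lambda\tau_k}=\sqrt k(k/cN)^{\lambda-1/2}(1+o_p(1))$. The second term of $D(k)$ in \eqref{eq:H} is $O_p(\sqrt k\,\omega^{m-1})$. This proves the claim.

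\hd{Large urns.} Write $s=s(k)$ and $\tau=\tau_k$. All estimates are uniform in $k\ge k_n$. By Lemma \ref{lem:long}(b) and \eqref{eq:asym},
\[
Z^B(\tau)=\sqrt N\e^s\big((\hat P_1V_n)^B+o_p(1)\big),\qquad Z^B(\tau)=b(s)-b(\tau)=(s-\tau)cN\e^s(1+o_p(1)).
\]
So $\sqrt N(\tau-s)=-c^{-1}(\hat P_1V_n)^B+o_p(1)$. Put $G_n=\Pi_vV_n-c^{-1}(\hat P_1V_n)^BH\mu$. Then \eqref{eq:H} and Lemma \ref{lem:long}(b) give
\[
N^{-1/2}D(k)=\e^{Hs}(G_n+o_p(1))+O_p(\e^{(1/2+\varepsilon)s}).
\]
Choose $\varepsilon<\beta-1/2$. The claim follows from $\e^{Hs}=(k/cN)^H(I+o(1))$ and Lemma \ref{lem:long}(a).

\subsection{Defective urns}

\begin{lemma}\label{lem:Phi}
Let $\lambda_1=1$, $m_1\ge2$ and $q=\min(m_1-m_2,2)$. There is a matrix $\Phi=\Phi\hat P_1\ne0$ such that, as $n,r\to\infty$,
\[
\Pi(y(r))\e^{\hat Ar}=r^{m_1-1-q}\e^r(\Phi+o(1)).
\]
\end{lemma}

\begin{proof}
Write $\Pi_r=\Pi(y(r))$. As $n,r\to\infty$, $\Pi_r\to\Pi_v$, whose kernel is spanned by $\hat v=(v,c)$. The eigenvalues other than $1$ contribute $O(\e^{(1-\varepsilon)r})$. It therefore suffices to study $\Pi_r\e^{Fr}$ on the range $E$ of $\hat P_1$, where $F=\hat A-I$ is nilpotent on $E$.

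Let $z_n=\hat P_1\hat A(x/N,0)$, which converges to some $z\in E$. Set
\[
p_n(r)=\e^{Fr}z_n=r^{m_1-1}p_{n,1}+r^{m_1-2}p_{n,2}+\cdots.
\]
Then $\hat y'(r)=N\e^r(p_n(r)+O(\e^{-\varepsilon r}))$. Since $\Pi_r\hat y'(r)=0$, we get $\Pi_rp_n(r)=O(\e^{-\varepsilon r})$. By \eqref{eq:asym}, $p_{n,1}\to\hat v$, so $F^{m_1-1}z=(m_1-1)!\,\hat v\neq0$.

Thus $z,Fz,\dots,F^{m_1-1}z$ span a Jordan block of maximal size. Such a block has an $F$-invariant complement $E_2$ in $E$, and the largest block in $E_2$ has size $m_2$. For large $n$, the vectors $F^iz_n$, $0\le i<m_1$, together with a fixed basis of $E_2$, form a basis of $E$. These bases converge as $n\to\infty$. We evaluate $\Pi_r\e^{Fr}$ on them.

If $m_2\ge1$ and $w\in E_2$, then
\[
\Pi_r\e^{Fr}w=r^{m_2-1}\big(\Pi_vF^{m_2-1}w/(m_2-1)!+o(1)\big).
\]
The coefficient is non-zero for some $w$, because $\hat v\notin E_2$.

Next, $\e^{Fr}F^iz_n=p_n^{(i)}(r)$. The case $i=0$ is negligible, as shown above. For $i=1$,
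\[
p_n'(r)-(m_1-1)r^{-1}p_n(r)=-r^{m_1-3}p_{n,2}+O(r^{m_1-4}).
\]
Hence $\Pi_rp_n'(r)=-r^{m_1-3}(\Pi_vF^{m_1-2}z/(m_1-2)!+o(1))$. This coefficient is non-zero, because $F^{m_1-2}z$ is not a multiple of $\hat v$. For $i\ge2$, subtracting the multiple of $r^{-i}p_n(r)$ that cancels the leading term of $p_n^{(i)}$ shows that $\Pi_rp_n^{(i)}(r)=O(r^{m_1-4})$.

The largest exponent that occurs is $\max(m_2-1,m_1-3)=m_1-1-q$, and its coefficient converges to a non-zero linear map.
\end{proof}

Write $s=s(k)$ and $\tau=\tau_k$, and use \eqref{eq:id} with $\gamma_*=\gamma(y(\tau))$. By Lemmas \ref{lem:long} and \ref{lem:Phi}, uniformly in $k\ge k_n$,
\[
\Pi(y(\tau))Z(\tau)=\sqrt Ns^{m_1-1-q}\e^s(\Phi V_n+o_p(1)).
\]
We have $\hat y''(r)=\e^{\hat Ar}\hat A^2(x,0)$. So \eqref{eq:gammaprime} and Lemma \ref{lem:Phi} bound the derivative of $\gamma(y(r))$ by $CNs^{m_1-1-q}\e^s/b'(s)$ for $|r-s|\le1$. The integral in \eqref{eq:id} is therefore
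\[
O\big((\tau-s)^2Ns^{m_1-1-q}\e^s\big)=O_p(s^{m_1-1-q}\e^s),
\]
which is smaller than the main term by a factor $N^{-1/2}$. Since $k\sim cNs^{m_1-1}\e^s$ and $s\sim\log(k/N)$, the claim holds with $G_n=c^{-1}\Phi V_n$. The limit is not identically zero, by Lemma \ref{lem:long}(a).

\subsection{Null urns}

Put $\kappa=N^{1/2}\omega^{m_1-1/2}$ and $P_0=P_0^A$. Our assumptions say that $\omega\to\infty$ and $\omega=o(N)$. Fix $T$. We first show that, for $0\le j<m_1$,
\begin{equation}\label{eq:chain}
\mathbb P(A^jP_0\xi_i\ne0)>0\quad\Longrightarrow\quad\bar y_i(r)=O(r^{m_1-1-j})\text{ as }r\to\infty.
\end{equation}
Choose a colour $l$ with $\mathbb P(\xi_{il}\ne0)>0$ and $A^jP_0e_l\ne0$, where $e_l$ is the $l$th basis vector. Then $\|\e^{Ar}e_l\|\ge r^j/C$ for large $r$. By positivity, $\bar y_l(r)\|\e^{Ar}e_l\|\le\|\e^{2Ar}\one\|=O(r^{m_1-1})$. Finally, $(\e^A)_{li}>0$ and $(\e^A)_{li}\bar y_i(r)\le\bar y_l(r+1)$. This proves \eqref{eq:chain}.

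By \eqref{eq:chain} and Doob's inequality, $\sup_{s\le\omega T}\|A^jP_0L^X(s)\|=O_p((N\omega^{m_1-j})^{1/2})$. In the expansion
\[
P_0Z^X(s)=\sum_{j=0}^{m_1-1}\int_0^s\frac{(s-r)^j}{j!}A^jP_0\dd L^X(r),
\]
the $j$th term is thus $O_p(N^{1/2}\omega^{(m_1+j)/2})$, uniformly in $s\le\omega T$. This is $o_p(\kappa)$ unless $j=m_1-1$.

For that last term, apply Lemma \ref{lem:clt} to $(N\omega)^{-1/2}RL^X(\omega t)$. By \eqref{eq:chain}, only colours with bounded $\bar y_i$ contribute. For these colours each $(\e^{Ar})_{il}$ is bounded, and is a polynomial plus a decaying term, so it converges as $r\to\infty$. Hence $\Sigma_0$ exists and the variance tends to $t\Sigma_0$. We have $w_{n,i}\le C/(N\omega)$, and by \eqref{eq:L1} the first integral in \eqref{eq:cond} is $O(\sqrt{\omega/N})$. So $(N\omega)^{-1/2}RL^X(\omega t)\dto W_0(t)$.

Next, $(I-P_0)Z^X=o_p(\kappa)$ uniformly on $[0,\omega T]$. If $m_1\ge2$, Doob's inequality on each unit interval, as in Lemma \ref{lem:long}(b), gives the bound $O_p((N\omega^{m_1})^{1/2})$, which suffices. If $m_1=1$, all $\bar y_i$ are bounded. The previous paragraph then applies to $(N\omega)^{-1/2}L^X(\omega t)$ itself, and we use Lemma \ref{lem:stable}.

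We have $Z^B(s)=\int_0^sa\cdot Z^X(r)\dd r+L^B(s)$ and $\sup_{s\le\omega T}|L^B(s)|=O_p(\sqrt n)=o_p(\kappa\omega)$. Therefore
\[
\Big(\frac{Z^X(\omega t)}\kappa,\frac{Z^B(\omega t)}{\kappa\omega}\Big)\dto\Big(\zeta(t),\int_0^ta\cdot\zeta(r)\dd r\Big)\quad\text{in }D[0,\infty).
\]
As $\kappa\omega/n\asymp\sqrt{\omega/N}\to0$, \eqref{eq:asym} gives $B(\omega t)/n\pto t^{m_1}$ locally uniformly. For $k=\lfloor nt^{m_1}\rfloor$, both $\tau_k/\omega$ and $s(k)/\omega$ therefore tend to $t$, locally uniformly in probability.

The function $y/N$ is a polynomial of degree $m_1-1$ plus exponentially decaying terms, and $\gamma(y)=y'/(a\cdot y)$. Hence $\omega\gamma(y(\omega t))\to(m_1-1)v/(ct)$ locally uniformly in $t>0$. Take $\gamma_*=(m_1-1)v/(c\omega t)$ in \eqref{eq:id}. The remainder \eqref{eq:rem} is $o_p(\kappa)$, and the random time change theorem completes the proof. \qed

\section{Proof of Theorem \ref{thm:dir}}\label{sec:proof2}

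Put $t=s(n)$ and $h=t\wedge1$, so that $Nh\to\infty$. If $\lambda_1\le0$, then $t$ is bounded. In all cases, \eqref{eq:asym} shows that $\log n=o(N)$ is equivalent to $t=o(N)$.

Let $g=\Pi(y(t))'f_n$, which is bounded. For $\phi\in\R^{d+1}$ and $r\in\R$, put $w_i^\phi(r)=\E[(\phi\cdot\e^{\hat Ar}\hat\xi_i)^2]$. Then
\[
\sigma^2:=f_n'\Sigma_nf_n=\Var(g\cdot Z(t))=\sum_i\int_0^ta_iy_i(r)w_i^g(t-r)\dd r.
\]

\subsection{Proof that (ii) implies (i)}

By passing to subsequences, we may assume that $\sigma\to\infty$, and that either $t$ is bounded or $t\to\infty$. In the second case $\lambda_1=1$.

\hd{Step 1: bounds in terms of $\sigma$.} Partition $[0,t]$ into intervals $J$ of a common length in $[h/2,h]$. Let $J^\circ$ be $J$ enlarged by $2h$ on each side, and put $g_l=(\hat A')^lg$. We claim that, for $0\le l\le d$,
\begin{equation}\label{eq:key}
\sum_i\sum_J\Big(\sup_{r\in J^\circ}|y_i(r)|\Big)\Big(\sup_{r\in J^\circ}w_i^{g_l}(t-r)\Big)\le C\sigma^2h^{-1-2l}.
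\end{equation}
Let $J_-$ and $J_+$ be the left and right halves of $J$. By Lemma \ref{lem:exp}(a) and the monotonicity of $\e^{\alpha r}y_i(r)$,
\[
\sup_{J^\circ}|y_i|\le C\sup_{J_-}y_i\le C\inf_{J_+}y_i.
\]
Also $w_i^{g_l}(t-r)=\|\varphi^{(l)}(r)\|^2$, where $\varphi(r)=Q_i^{1/2}\e^{\hat A'(t-r)}g$ and $Q_i=\E[\hat\xi_i\hat\xi_i']$. Applying Lemma \ref{lem:exp}(a) to the coordinates of $\varphi$, and then Cauchy--Schwarz, we get
\[
\sup_{r\in J^\circ}w_i^{g_l}(t-r)\le Ch^{-1-2l}\int_{J_+}w_i^g(t-r)\dd r.
\]
Multiplying the two bounds and summing proves \eqref{eq:key}. We use four consequences:
\begin{align}
y_i(r)w_i^g(t-r)&\le C\sigma^2/h&&(0\le r\le t),\label{eq:K1}\\
y_i(r)w_i^g(0)\le C\sigma^2/h,\qquad\Var(g_1\cdot Z(r))&\le C\sigma^2/h^2&&(|r-t|\le h),\label{eq:K2}\\
x_iw_i^{g_1}(r)&\le C\sigma^2/h^3&&(|r-t|\le h),\label{eq:K3}\\
w_i^{g_l}(t)&\le C\sigma^2/N&&(h=1,\ 0\le l\le d).\label{eq:K4}
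\end{align}
The first bound in \eqref{eq:K2} comes from the last interval $J$. The variance bound comes from the whole sum with $l=1$, together with \eqref{eq:Z}. Bounds \eqref{eq:K3} and \eqref{eq:K4} come from the first interval, using $y_i(0)=x_i$ and $y_i(1)\ge N/C$ respectively.

\hd{Step 2: the variance comes from abundant colours.} Let $\nu$ be the probability measure on pairs $(i,r)$, $0\le r\le t$, with density $a_iy_i(r)w_i^g(t-r)/\sigma^2$. We claim that
\begin{equation}\label{eq:nu}
\nu\{hy_i(r)\le K\}\to0\quad\text{for each }K>0.
\end{equation}
If $t$ is bounded, then $w_i^g(t-r)\le C$, and this measure is at most $CK/\sigma^2$.

Suppose $t\to\infty$, so that $h=1$, and fix $T>1$. By \eqref{eq:K1}, $\nu\{r\le1/T\}\le C/T$. By \eqref{eq:ybar}, for large $n$ we have $y_i>K$ on $[1/T,T]$. If $\rho_i\ge0$, the same holds on $[T,\infty)$. It remains to consider $\rho_i<0$ and $r>T$.

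Let $P_+$ be the spectral projection of $\hat A$ on the eigenvalues with non-negative real part. Put $g_+=P_+'g$ and $g_-=g-g_+$, so that $w_i^g\le2w_i^{g_+}+2w_i^{g_-}$. Since $w_i^{g_-}(r)\le C\e^{-\varepsilon r}$ for $r\geq0$, the term $g_-$ contributes at most $CK/\sigma^2$ on the set $\{y_i\le K\}$.

For $r\geq0$, the matrix $\e^{-\hat Ar}P_+$ is a polynomial in $\hat A$ and has norm at most $C(1+r)^d$. It can therefore be written as $\sum_{l=0}^dc_l(r)\hat A^l$ with $|c_l(r)|\le C(1+r)^d$. By \eqref{eq:K4},
\[
w_i^{g_+}(t-r)\le C(1+r)^{2d}\sum_{l=0}^dw_i^{g_l}(t)\le C(1+r)^{2d}\sigma^2/N.
\]
So $g_+$ contributes at most $C\int_T^\infty\bar y_i(r)(1+r)^{2d}\dd r$. This tends to $0$ as $T\to\infty$, because $\rho_i<0$. We have proved \eqref{eq:nu}.

\hd{Step 3: normality at the deterministic time $t$.} Take $\Psi_n(r)=\sigma^{-1}g'\e^{\hat A(t-r)}$ on $[0,t]$ in Lemma \ref{lem:clt}. By \eqref{eq:K1}, $w_{n,i}(r)\le C/(hy_i(r))$. So \eqref{eq:nu} gives the second condition in \eqref{eq:cond}.

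By \eqref{eq:L1}, the integral in the first condition is at most
\[
C\int\min\Big(2,\ y_i(r)^{-1/2}+(\chi_i(t)/N)^{1/2}\Big)\dd\nu.
\]
This tends to $0$ by \eqref{eq:nu}, since (ii) gives $\chi_i(t)=o(N)$. Hence $g\cdot Z(t)/\sigma\dto\mathcal N(0,1)$.

\hd{Step 4: the random time.} Let $\tau$ be the time of the $n$th draw. By Lemmas \ref{lem:short} and \ref{lem:long}, $\tau-t=O_p(\sqrt{h/N})=o_p(h)$. By \eqref{eq:id},
\[
f_n\cdot D(n)=g\cdot Z(\tau)+g\cdot(\hat y(\tau)-\hat y(t)).
\]
We have $g\cdot\hat y'(t)=0$ and $\hat y'(r)=\sum_ia_ix_i\e^{\hat Ar}\E\hat\xi_i$. For $|r-t|\le h$, \eqref{eq:K3} gives
\[
|g\cdot\hat y''(r)|\le\sum_ia_ix_iw_i^{g_1}(r)^{1/2}\le C\sqrt N\sigma h^{-3/2}.
\]
By Taylor's formula, $g\cdot(\hat y(\tau)-\hat y(t))=O_p(\sigma/\sqrt{Nh})=o_p(\sigma)$.

For the remaining term we verify Anscombe's condition \cite{Anscombe}. Since $g\cdot\mathrm dZ=g_1\cdot Z\dd r+g\cdot\mathrm dL$, Doob's inequality and \eqref{eq:K2} give, for $0<\delta\le1$,
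\[
\E\sup_{|r-t|\le\delta h}|g\cdot(Z(r)-Z(t))|\le C\delta\sigma+C\sqrt\delta\,\sigma.
\]
As $\tau-t=o_p(h)$, we conclude that $f_n\cdot D(n)=g\cdot Z(t)+o_p(\sigma)$. With Step 3, this proves (i).

\subsection{Proof that (i) implies (ii)}

Suppose that colour $i$ is fragile and that $\log n$ is not $o(N)$. Then $\lambda_1=1$, and $t\ge\varepsilon N$ along a subsequence. Take $f_n=e_i$, so that
\[
g\cdot Z(t)=Z^X(t)_i-\frac{y_i'(t)}{b'(t)}Z^B(t).
\]
Lemma \ref{lem:exp}(b) gives $|y_i'(t)|\le Cy_i(t)$. By \eqref{eq:Z},
\[
\Var Z^B(t)\le C\int_0^t\|\e^{\hat A(t-r)}\|^2\dd b(r)\le Cb'(t)^2/N.
\]
The lower bound in Lemma \ref{lem:var} now yields, along the subsequence,
\[
\sigma\ge y_i(t)\big(C^{-1}\sqrt{t/N}-CN^{-1/2}\big)\ge y_i(t)/C.
\]
Since $\rho_i=0$, we have $y_i(t)\ge N/C$, and so $\sigma\to\infty$. But $U_n(n)_i\ge0$, so $D(n)_i/\sigma\ge-y_i(t)/\sigma\ge-C$. A sequence that is bounded below cannot converge in distribution to $\mathcal N(0,1)$. Thus (i) fails. \qed

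\begin{thebibliography}{99}

\bibitem{Anscombe} F.~J. Anscombe. Large-sample theory of sequential estimation. \emph{Proc. Cambridge Philos. Soc.} 48:600--607, 1952.

\bibitem{AK} K.~B. Athreya and S. Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.} 39:1801--1817, 1968.

\bibitem{Bill} P. Billingsley. \emph{Convergence of Probability Measures}. Second edition, Wiley, 1999.

\bibitem{BM} D. Blackwell and J.~B. MacQueen. Ferguson distributions via P\'olya urn schemes. \emph{Ann. Statist.} 1:353--355, 1973.

\bibitem{Borov} K. Borovkov. Gaussian process approximations for multicolor P\'olya urn models. arXiv:1912.09665, 2019.

\bibitem{Dean} C.~B.~C. Dean. Functional limit theorems for P\'olya urns with growing initial compositions. arXiv:2206.05138, 2022.

\bibitem{Desmarais} C. Desmarais. Moments of P\'olya urns balanced in expectation. arXiv:2603.17804, 2026.

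\bibitem{EP} F. Eggenberger and G. P\'olya. \"Uber die Statistik verketteter Vorg\"ange. \emph{Z. Angew. Math. Mech.} 3:279--289, 1923.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{GK} B.~V. Gnedenko and A.~N. Kolmogorov. \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, 1954.

\bibitem{Janson04} S. Janson. Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} 110:177--245, 2004.

\bibitem{Janson06} S. Janson. Limit theorems for triangular urn schemes. \emph{Probab. Theory Related Fields} 134:417--452, 2006.

\bibitem{Janson24} S. Janson. Almost sure and moment convergence for triangular P\'olya urns. arXiv:2402.01299, 2024.

\bibitem{KKM} K. Kolesko, A. Ko{\l}odziejska and M. Meiners. Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes. arXiv:2607.22414, 2026.

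\bibitem{LP} S. Laruelle and G. Pag\`es. Randomized urn models revisited using stochastic approximation. \emph{Ann. Appl. Probab.} 23:1409--1436, 2013.

\bibitem{Pemantle} R. Pemantle. A survey of random processes with reinforcement. \emph{Probab. Surv.} 4:1--79, 2007.

\end{thebibliography}
\end{document}
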